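\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape\ignorespaces}{\par\medskip}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\newcommand{\gdfin}{\underline{\mathrm{gd}}}
\newcommand{\gdvc}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\Evc}{\underline{\underline{E}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
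\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title[Neat representations and the virtually cyclic dimension]{Neat representations and the virtually cyclic dimension of $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guerch, Hughes and S\'anchez Salda\~na that the level three congruence subgroup $\IA_N(3)$ of $\Out(F_N)$ has virtually cyclic dimension $2N-2$. Their structure theory of centralisers is replaced by linear algebra in the representations of $\Out(F_N)$ on cyclic words of bounded length. The argument also shows that $\gdvc(G)\leq\gdfin(G)+1$ for every subgroup $G$ of $\IA_N(3)$, and it reproves Guerch's theorem that $\IA_N(3)$ has unique roots.
\end{abstract}

\maketitle

\section{Introduction}

Write $F_N$ for a free group of rank $N$, and $\IA_N(3)$ for the finite index subgroup of $\Out(F_N)$ consisting of the elements that act trivially on $H_1(F_N;\FF_3)$. For $N\geq2$, Culler and Vogtmann \cite{CV86} constructed a contractible complex of dimension $2N-3$ on which $\Out(F_N)$ acts with finite stabilisers. This article is about the passage from finite to virtually cyclic stabilisers.

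\subsection*{Virtually cyclic dimension}
Let $G$ be a group. A \emph{model for $\Evc G$} is a $G$-CW-complex in which the fixed set of a subgroup is contractible if the subgroup is virtually cyclic, and empty otherwise. The least dimension of a model is the \emph{virtually cyclic dimension} $\gdvc(G)$. Replacing `virtually cyclic' by `finite' or by `trivial' defines $\gdfin(G)$ and $\gd(G)$; these two agree when $G$ is torsion free. Our purpose is to give a simple proof of the following results of Guerch--Hughes--S\'anchez Salda\~na \cite{GHS23}.

\begin{restated}{Theorem~\ref{thm:main}}
For every $N\geq1$ we have $\gdvc(\IA_N(3))=2N-2$.
\end{restated}

\begin{restated}{Corollary~\ref{cor:out}}
For every $N\geq1$ we have $\gdvc(\Out(F_N))<\infty$.
\end{restated}

As in \cite{GHS23}, the lower bound comes from a free abelian subgroup and the upper bound from the push-out of L\"uck--Weiermann \cite{LW12}. The difficulty is to bound the dimension of the \emph{Weyl group} $N_G(M)/M$ of a maximal cyclic subgroup $M$ of $G=\IA_N(3)$. In \cite{GHS23} this is done by classifying centralisers, by means of JSJ decompositions, relative free factor graphs and stabilisers of arational trees. The bound then follows from an induction on $N$ with six cases, after separate treatments of rank three and of Dehn twists. That proof also relies on the Tits alternative for $\Out(F_N)$, on the subgroup theory of Handel--Mosher, and on Guerch's theorem on roots \cite{Gue22}. More recently, Andrew--Guerch--Horbez--Wade \cite{AGHW26} used splittings of free-by-cyclic groups to show that the centraliser of every element of $\Out(F_N)$ is of type $\mathsf{VF}$.

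None of this is used below, and we do not recover these descriptions of centralisers. The facts about free groups that we need for the upper bound are the theorem of Culler--Vogtmann and two classical statements about conjugacy (Theorem~\ref{thm:conj}).

\subsection*{Neat representations and Weyl groups}
Following Borel \cite[\S17]{Bor69}, a representation $\rho\colon G\to\GL_m(\ZZ)$ is \emph{neat} if, for each $g\in G$, the eigenvalues of $\rho(g)$ generate a torsion free subgroup of $\CC^\times$. We call $G$ \emph{residually neat} if each nontrivial element has nontrivial image under some neat representation $G\to\GL_m(\ZZ)$. Here $m$ may depend on the element. The upper bound in Theorem~\ref{thm:main} is obtained from the next two statements.

\begin{restated}{Proposition~\ref{prop:neat}}
The group $\IA_N(3)$ is residually neat.
\end{restated}

\begin{restated}{Theorem~\ref{thm:general}}
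If $G$ is residually neat, then $\gdvc(G)\leq\gdfin(G)+1$.
\end{restated}

Residual neatness passes to subgroups, so this inequality holds for all subgroups of $\IA_N(3)$. It fails for some integral linear groups, by examples of Degrijse--Petrosyan \cite{DP14}.

The closest precedent for Theorem~\ref{thm:general} is the theorem of Degrijse--K\"ohl--Petrosyan \cite{DKP15} that discrete linear groups have finite virtually cyclic dimension. It does not apply to $\Out(F_N)$, which is not linear for $N\geq4$ \cite{FP92}. Our main observation is that faithfulness is unnecessary. To see that the Weyl group of $\langle\phi\rangle$ has finite dimension, a single representation in which $\phi$ survives is enough: its kernel is a subgroup of $G$, and so its dimension is already under control. The resulting bound depends on $\phi$, but a spectral sequence turns any finite bound into the uniform bound $\cd(G)-1$. This last step is due to L\"uck--Weiermann \cite[\S5.2]{LW12}; we include its short proof.

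Proposition~\ref{prop:neat} is assembled from known ingredients. The modules we use are integral forms of the truncations of the Goldman Lie algebra studied by Kawazumi--Kuno \cite[\S4.1]{KK11}, although the bracket plays no role here. Detecting outer automorphisms through conjugacy classes in quotients is an idea of Grossman \cite{Gro74}. For its use with nilpotent quotients, see Bass--Lubotzky \cite{BL94} and Bridson--Wade \cite[\S2.2]{BW11}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:neat} constructs the representations and proves Proposition~\ref{prop:neat}. Section~\ref{sec:weyl} treats roots and Weyl groups in an arbitrary residually neat group. Section~\ref{sec:main} deduces Theorem~\ref{thm:general}, Theorem~\ref{thm:main} and Corollary~\ref{cor:out}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Free groups}

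\begin{thm}[\cite{CV86}]\label{thm:CV}
For $N\geq2$, the group $\Out(F_N)$ acts simplicially, with finite stabilisers, on a contractible simplicial complex of dimension $2N-3$.
\end{thm}

\begin{thm}[{\cite[Proposition~I.4.8]{LS77}, \cite[Lemma~1]{Gro74}}]\label{thm:conj}
Let $N\geq1$.
\begin{enumerate}
\item If two elements of $F_N$ have conjugate images in every quotient of prime power order, then they are conjugate.
\item An automorphism of $F_N$ which preserves every conjugacy class is inner.
\end{enumerate}
\end{thm}

\subsection{Cohomological dimension}
We write $\cd$ for cohomological dimension over $\ZZ$. It does not increase on passing to a subgroup, and it is zero only for the trivial group.

\begin{thm}[{\cite[VIII.2.2, 2.4, 3.1 and 7.1]{Bro82}}]\label{thm:cd}
Let $G$ be a group.
\begin{enumerate}
\item If $K$ is normal in $G$, then $\cd(G)\leq\cd(K)+\cd(G/K)$.
\item \textup{(Serre)} If $G$ is torsion free and $H$ has finite index in $G$, then $\cd(G)=\cd(H)$.
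\item \textup{(Eilenberg--Ganea)} We have $\cd(G)\leq\gd(G)\leq\max\{3,\cd(G)\}$.
\end{enumerate}
\end{thm}

\subsection{Groups of integer matrices}

\begin{lemma}\label{lem:linear}
Abelian subgroups of $\GL_m(\ZZ)$ are finitely generated. Torsion free subgroups of $\GL_m(\ZZ)$ have finite cohomological dimension.
\end{lemma}

The first assertion is a theorem of Mal'cev, see \cite[Chapter~2]{Seg83}. The second holds because a torsion free subgroup acts freely and properly on the contractible manifold of positive definite quadratic forms on $\RR^m$.

\subsection{Classifying spaces}
A model for $\Evc G$ is also a model for each subgroup of $G$, so $\gdvc$ does not increase on passing to a subgroup. We use the L\"uck--Weiermann push-out through the following estimate.

\begin{thm}[{\cite[Corollary~2.10 and Remark~2.5]{LW12}}]\label{thm:LW}
Suppose that every infinite virtually cyclic subgroup of $G$ lies in a unique maximal one. If $\gdfin(G)\leq n$, and $\gd(N_G(M)/M)\leq n+1$ for every maximal infinite virtually cyclic subgroup $M$, then $\gdvc(G)\leq n+1$.
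\end{thm}

\begin{thm}[{\cite{CFH06}, \cite[\S5]{LW12}}]\label{thm:abelian}
If $r\geq2$, then $\gdvc(\ZZ^r)=r+1$.
\end{thm}

\begin{thm}[{\cite[Theorem~2.4]{Luc00}}]\label{thm:index}
If $H$ has finite index in $G$, then $\gdvc(G)\leq[G:H]\cdot\gdvc(H)$.
\end{thm}

\section{Neat representations of \texorpdfstring{$\IA_N(3)$}{IAN(3)}}\label{sec:neat}

Fix a basis $x_1,\dots,x_N$ of $F_N$, and let $I$ be the augmentation ideal of the group ring $\ZZ F_N$. For $c\geq2$ put
\[T_c=\ZZ F_N/I^c\qquad\text{and}\qquad V_c=T_c/[T_c,T_c],\]
where $[T_c,T_c]$ is the \emph{additive} subgroup generated by the elements $ab-ba$.

The Magnus expansion $x_i\mapsto1+X_i$ identifies $T_c$ with the ring of integer polynomials in noncommuting variables $X_1,\dots,X_N$, modulo the monomials of degree at least $c$. Indeed, $1+X_i$ is invertible in the latter ring, and $X_i\mapsto x_i-1$ defines the inverse homomorphism. By bilinearity, $[T_c,T_c]$ is generated by the differences $uv-vu$ with $u$ and $v$ monomials. Hence $V_c$ is free abelian of finite rank, with basis the monomials of degree less than $c$ taken up to cyclic permutation.

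The group $\Aut(F_N)$ acts on $T_c$ by ring automorphisms, and therefore acts on $V_c$. Inner automorphisms act trivially on $V_c$, because $waw^{-1}-a=w(aw^{-1})-(aw^{-1})w$. We obtain representations
\[\rho_c\colon\Out(F_N)\to\GL(V_c).\]

\begin{prop}\label{prop:neat}
The group $\IA_N(3)$ is residually neat.
\end{prop}

\begin{proof}
We first show that each $\rho_c$ is neat on $\IA_N(3)$. Let $U$ be the group of units of the ring of all algebraic integers that are congruent to $1$ modulo $3$. This group is torsion free. Indeed, if $1+3\alpha$ is a root of unity and $\alpha$ is an algebraic integer, then every Galois conjugate of $\alpha$ has modulus at most $2/3$. The norm of $\alpha$ is then an integer of modulus less than $1$, and so $\alpha=0$.

Let $\Phi\in\Aut(F_N)$ represent an element of $\IA_N(3)$. The coefficient of $X_j$ in the expansion of $w\in F_N$ is the exponent sum of $x_j$ in $w$. So the linear part of $\Phi(X_i)=\Phi(x_i)-1$ is congruent to $X_i$ modulo $3$, and its constant term is zero. Multiplying out, for each monomial $u$ of degree $k$ we get
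\[\Phi(u)=u+3\cdot(\text{terms of degree }k)+(\text{terms of higher degree}).\]
The matrix of $\Phi$ on $T_c$ is thus block triangular, with diagonal blocks of the form $1+3B$ for integer matrices $B$. As it is invertible over $\ZZ$, its eigenvalues lie in $U$. So do the eigenvalues of $\Phi$ on the quotient $V_c$, which proves neatness.

It remains to show that an automorphism $\Phi$ acting trivially on every $V_c$ is inner. Let $w\in F_N$, and let $\pi\colon F_N\to P$ be a homomorphism onto a finite $p$-group. The augmentation ideal of $\FF_pP$ is nilpotent, so for large $c$ the map $\pi$ induces a ring homomorphism $\pi\colon T_c\to\FF_pP$. Let $f\colon\FF_pP\to\FF_p$ be the linear extension of the indicator function of the conjugacy class of $\pi(w)$. Since $f(ab)=f(ba)$, the map $f\circ\pi$ factors through $V_c$. Therefore
\[f(\pi(\Phi(w)))=f(\pi(w))=1,\]
which says that $\pi(\Phi(w))$ is conjugate to $\pi(w)$. As $\pi$ and $w$ were arbitrary, the two parts of Theorem~\ref{thm:conj} show that $\Phi$ is inner.
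\end{proof}

\section{Roots and Weyl groups in residually neat groups}\label{sec:weyl}

Throughout this section $G$ is a residually neat group.

\begin{lemma}\label{lem:powers}
Let $\rho\colon G\to\GL_m(\ZZ)$ be neat, let $g\in G$, and let $k\geq1$.
\begin{enumerate}
\item The group $\rho(G)$ is torsion free, and any $X\in\Mat_m(\ZZ)$ that commutes with $\rho(g)^k$ commutes with $\rho(g)$.
\item The group $G$ is torsion free, and any $h\in G$ that commutes with $g^k$ commutes with $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite order element of $\rho(G)$ is diagonalisable, and by neatness its eigenvalues equal $1$. So it is trivial. Now let $S$ be conjugation by $\rho(g)$ on $\Mat_m(\CC)$. The eigenvalues of $S$ are ratios of eigenvalues of $\rho(g)$, so none is a nontrivial root of unity. Hence $1+S+\dots+S^{k-1}$ is invertible, and $(S^k-1)X=0$ implies $(S-1)X=0$. This proves (1).

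By (1), a finite order element of $G$, or a commutator $[g,h]$ with $[g^k,h]=1$, is killed by every neat representation. It is therefore trivial, which proves (2).
\end{proof}

For a nontrivial element $\phi\in G$, let $C(\phi)$ be its centraliser in $G$, and set
\[M(\phi)=\{g\in G\mid g^k\in\langle\phi\rangle\text{ for some }k\geq1\}.\]

\begin{prop}\label{prop:weyl}
Suppose that $\cd(G)\leq n<\infty$, and let $\phi\in G$ be nontrivial. Then $M(\phi)$ is an infinite cyclic group, its normaliser is $C(\phi)$, and
\[\cd\bigl(C(\phi)/M(\phi)\bigr)\leq n-1.\]
\end{prop}

\begin{proof}
Write $C=C(\phi)$ and $M=M(\phi)$. By Lemma~\ref{lem:powers}~(2), each element of $M$ commutes with all of $C$, and in particular with $\phi$. So $M$ lies in the centre of $C$, and it follows from its definition that $M$ is a subgroup and that $W=C/M$ is torsion free.

Choose a neat representation $\rho\colon G\to\GL_m(\ZZ)$ with $\rho(\phi)\neq1$. The additive group
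\[R=\{X\in\Mat_m(\ZZ)\mid X\rho(\phi)=\rho(\phi)X\}\]
is free abelian of some finite rank $r$, and it contains $\rho(C)$. Let $C$ act on $R$ by $g\cdot X=\rho(g)X\rho(g)^{-1}$, and let $K$ be the kernel of this action. Then $C/K$ embeds in $\GL_r(\ZZ)$, and it is torsion free by Lemma~\ref{lem:powers}~(1). Since $\phi\in K$, it follows that $M\subseteq K$.

The group $\rho(K)$ lies in $R$ and commutes with $R$, so it is abelian. It is finitely generated by Lemma~\ref{lem:linear}, and its element $\rho(\phi)$ has infinite order by Lemma~\ref{lem:powers}~(1). Hence there is a homomorphism
\[\chi\colon K\to\ZZ\qquad\text{with}\qquad\chi(\phi)\neq0.\]

\medskip
\noindent\textbf{Step 1.} \emph{The group $M$ is infinite cyclic and $N_G(M)=C$.}

As $G$ is torsion free, a nontrivial element $g\in M$ satisfies $g^k=\phi^\ell$ with $k,\ell\neq0$, and so $\chi(g)\neq0$. Thus $\chi$ embeds $M$ in $\ZZ$. If $g\in G$ normalises $M\cong\ZZ$, then $g^2$ commutes with $\phi$, and so $g\in C$ by Lemma~\ref{lem:powers}~(2). Conversely, $C$ centralises $M$.

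\medskip
\noindent\textbf{Step 2.} \emph{The dimension $\cd(W)$ is finite.}

Since $\chi$ is injective on $M$, the group $\ker\chi$ embeds in $K/M$, with finite index $[\chi(K):\chi(M)]$. The group $K/M\subseteq W$ is torsion free, so Theorem~\ref{thm:cd}~(2) gives $\cd(K/M)=\cd(\ker\chi)\leq n$. By Theorem~\ref{thm:cd}~(1) and Lemma~\ref{lem:linear},
\[\cd(W)\leq\cd(K/M)+\cd(C/K)<\infty.\]

\medskip
\noindent\textbf{Step 3.} \emph{We have $\cd(W)\leq n-1$.}

We argue as in \cite[\S5.2]{LW12}. Let $d=\cd(W)$, and choose a $\ZZ W$-module $B$ with $H^d(W;B)\neq0$. Consider the Lyndon--Hochschild--Serre spectral sequence
\[E_2^{p,q}=H^p(W;H^q(M;B))\Longrightarrow H^{p+q}(C;B).\]
The group $M\cong\ZZ$ is central in $C$ and acts trivially on $B$. So $H^q(M;B)$ is the $\ZZ W$-module $B$ for $q=0,1$, and is zero otherwise. The $E_2$-page is therefore confined to the rectangle $0\leq p\leq d$, $0\leq q\leq1$, whose corner gives
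\[H^{d+1}(C;B)\cong E_2^{d,1}\cong H^d(W;B)\neq0.\]
Hence $d+1\leq\cd(C)\leq n$.
\end{proof}

\begin{remark}
If $g^k=h^k$ in $G$ with $k\geq1$, then $g$ and $h$ commute by Lemma~\ref{lem:powers}~(2), so $(gh^{-1})^k=1$ and $g=h$. With Proposition~\ref{prop:neat}, this recovers the uniqueness of roots in $\IA_N(3)$, due to Guerch \cite[Theorem~1.1]{Gue22}. That $\IA_N(3)$ is torsion free goes back to Baumslag--Taylor \cite{BT68}.
\end{remark}

\section{The virtually cyclic dimension of \texorpdfstring{$\IA_N(3)$}{IAN(3)}}\label{sec:main}

\begin{thm}\label{thm:general}
If $G$ is residually neat, then $\gdvc(G)\leq\gdfin(G)+1$.
\end{thm}

\begin{proof}
We may assume that $G$ is nontrivial and that $n=\gdfin(G)$ is finite. Since $G$ is torsion free, $1\leq\cd(G)\leq n$.

Let $H$ be an infinite virtually cyclic subgroup, and pick a nontrivial element $\phi\in H$. Any virtually cyclic subgroup containing $\phi$ contains $\langle\phi\rangle$ with finite index, and so lies in $M(\phi)$. By Proposition~\ref{prop:weyl} the group $M(\phi)$ is cyclic, so it is the unique maximal virtually cyclic subgroup containing $H$. By the same proposition, its Weyl group $W$ satisfies $\cd(W)\leq n-1$. If $n=1$, then $W$ is trivial. If $n\geq2$, then $\gd(W)\leq\max\{3,n-1\}\leq n+1$ by Theorem~\ref{thm:cd}~(3). In either case Theorem~\ref{thm:LW} applies.
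\end{proof}

\begin{thmx}\label{thm:main}
For every $N\geq1$ we have $\gdvc(\IA_N(3))=2N-2$.
\end{thmx}

\begin{proof}
Let $G=\IA_N(3)$. This group is trivial for $N=1$, so assume $N\geq2$. By Proposition~\ref{prop:neat} it is residually neat. In particular it is torsion free, so it acts freely on the complex of Theorem~\ref{thm:CV}, and $\gdfin(G)\leq2N-3$. Theorem~\ref{thm:general} now gives $\gdvc(G)\leq2N-2$.

For the lower bound, suppose first that $N\geq3$. The automorphisms
\[x_1\mapsto x_1,\qquad x_i\mapsto x_1^{3a_i}x_ix_1^{3b_i}\quad(2\leq i\leq N),\]
with $a_i,b_i\in\ZZ$ and $a_2=0$, form a group isomorphic to $\ZZ^{2N-3}$. An inner automorphism fixing $x_1$ is conjugation by a power of $x_1$, so the condition $a_2=0$ ensures that this group embeds in $G$. By Theorem~\ref{thm:abelian} we get $\gdvc(G)\geq\gdvc(\ZZ^{2N-3})=2N-2$.

Finally, let $N=2$. Then $G$ has finite index in $\Out(F_2)\cong\GL_2(\ZZ)$, so it is finitely generated and not virtually cyclic. A model for $\Evc G$ of dimension at most $1$ would be a tree in which every element of $G$ fixes a point. A finitely generated group acting in this way has a global fixed point \cite[\S I.6.5]{Ser80}, which is impossible because stabilisers are virtually cyclic. Hence $\gdvc(G)\geq2$.
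\end{proof}

\begin{corx}\label{cor:out}
For every $N\geq1$ we have $\gdvc(\Out(F_N))<\infty$.
\end{corx}

\begin{proof}
Theorems~\ref{thm:index} and~\ref{thm:main} give $\gdvc(\Out(F_N))\leq|\GL_N(\FF_3)|\cdot(2N-2)$.
\end{proof}

Step 3 of Proposition~\ref{prop:weyl} needs a torsion free Weyl group, so our argument does not decide the question, raised in \cite{GHS23}, of whether $\gdvc(\Out(F_N))$ itself equals $2N-2$.

\end{document}
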